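\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hcodim}{hcodim}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathrm{H}}
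\newcommand{\B}{\mathrm{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GA}{G^{\mathrm{And}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[Transcendence degrees of geometric Hodge structures]{The transcendence degrees of Hodge structures coming from geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreutz conjectured a lower bound for the transcendence degree of the Hodge filtration of a Hodge structure coming from geometry. He deduced it from two conjectures: that Hodge cycles are motivated, and Andr\'e's generalized period conjecture. We remove the first hypothesis and determine the optimal bound. Under the period conjecture alone, the transcendence degrees of the geometric Hodge generic points of a Mumford--Tate domain $\cD$ are exactly the integers from $\dim\cD-d$ to $\dim\cD$, where $d$ is the largest dimension of a Hodge generic period image of geometric origin. For Hodge structures of the type of the quintic threefold, this raises the bound from $102$ to the optimal value $5253$. Without any conjecture, we prove that the improved bound, and with it Kreutz's conjecture, has at most countably many exceptions with $\Q$-simple adjoint Mumford--Tate group.
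\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a polarizable $\Q$-Hodge structure, with Mumford--Tate group $G$ and $\fg=\Lie G$. The Hodge filtration of $H$ is a complex point of a flag variety $\cF$ of $G$, and this variety is defined over $\Qb$. The \emph{transcendence degree} $\trdeg H$ is the dimension of the $\Qb$-Zariski closure of that point. It lies between $0$ and $\dim\cF$. This paper is about the values it takes when $H$ is built from the cohomology of an algebraic variety.

\subsection{Hodge structures coming from geometry}

\begin{defn}\label{def:geometric}
A Hodge structure \emph{comes from geometry}, or is \emph{geometric}, if it belongs to the Tannakian category of Hodge structures generated by $\HH_\B^*(X,\Q)$ for some smooth projective complex variety $X$.
\end{defn}

Kreutz \cite{Kreutz} reserves the term for Hodge realizations of Andr\'e motives. Definition \ref{def:geometric} includes these and all their sub-Hodge structures. The two notions agree if Hodge cycles are motivated.

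Grothendieck \cite[p.~300]{Grothendieck} asked for intrinsic conditions, beyond polarizability, that geometric Hodge structures must satisfy. Kreutz proposed one in terms of the \emph{horizontal codimension} $\hcodim H=\dim\fg_\C/F^{-1}\fg$.

\begin{conj}[Kreutz]\label{conj:K}
If $H$ comes from geometry, then $\trdeg H\ge\hcodim H$.
\end{conj}

His main theorem \cite[Theorem 3.3]{Kreutz} proves this inequality under two hypotheses: that Hodge cycles are motivated, and Andr\'e's generalized period conjecture (Conjecture \ref{conj:GPC} below). It leaves open whether both are needed, and what the true bound is.

\subsection{The optimal bound}

For geometric $H$, let the \emph{number of moduli} $\md H$ be the largest dimension of the period image of a geometric variation of Hodge structure which has $H$ as a Hodge generic fiber (Definition \ref{def:mod}). By Griffiths transversality, $\md H\le\dim\cF-\hcodim H$.

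\begin{thm}[Section \ref{sec:lower}]\label{thm:A}
Assume Andr\'e's generalized period conjecture. Then every Hodge structure $H$ coming from geometry satisfies
\begin{equation}\label{eq:main}
\trdeg H\ \ge\ \dim\cF-\md H .
\end{equation}
In particular, the period conjecture alone implies Conjecture \ref{conj:K}.
\end{thm}

This bound is optimal in every Mumford--Tate domain, and there is no other restriction on the transcendence degree. For a Mumford--Tate domain $\cD\subseteq\cF(\C)$, write $\cD^{\mathrm{geo}}$ for the set of Hodge generic points $x$ whose Hodge structure $H_x$ comes from geometry. If this set is not empty, put $\md\cD=\max\{\md H_x: x\in\cD^{\mathrm{geo}}\}$.

\begin{thm}[Section \ref{sec:optimal}]\label{thm:B}
Assume Andr\'e's generalized period conjecture. If $\cD^{\mathrm{geo}}\neq\emptyset$, then
\[
\{\trdeg H_x : x\in\cD^{\mathrm{geo}}\}=\{n\in\Z:\ \dim\cF-\md\cD\le n\le\dim\cF\}.
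\]
\end{thm}

Outside a countable set, the period conjecture can be removed as well. Note that each $\Q$-simple factor of the adjoint Lie algebra $\fg^\ad$ is itself a Hodge structure.

\begin{thm}[Section \ref{sec:exceptions}]\label{thm:C}
Unconditionally, there is a countable set $\mathcal E$ of isomorphism classes of Hodge structures such that \eqref{eq:main} holds for every geometric $H$ for which no $\Q$-simple factor of $\fg^\ad$ lies in $\mathcal E$. In particular, up to isomorphism, \eqref{eq:main} and Conjecture \ref{conj:K} have at most countably many counterexamples with $\Q$-simple adjoint Mumford--Tate group.
\end{thm}

To turn \eqref{eq:main} into an intrinsic condition, we bound $\md H$ by an integer $m(H)$ read off from the graded Lie algebra $\fg^\ad$ (Definition \ref{def:m} and Proposition \ref{prop:m}). Thus \eqref{eq:main} implies
\begin{equation}\label{eq:explicit}
\trdeg H\ \ge\ \dim\cF-m(H)\ \ge\ \hcodim H .
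\end{equation}
The second inequality is strict as soon as, for some $\Q$-simple factor, the horizontal tangent space is neither zero nor the whole tangent space.

\begin{ex}
Let $H$ have Hodge numbers $(1,n,n,1)$ and $G=\mathrm{GSp}_{2n+2}$. Conjecture \ref{conj:K} asks for $\trdeg H\ge n+1$, whereas \eqref{eq:explicit} gives $\trdeg H\ge(n+1)(n+2)/2$. Under the period conjecture, the values taken by geometric $H$ are exactly $3,4$ for $n=1$, and exactly $5253,\dots,5354$ for $n=101$. Section \ref{sec:examples} gives exact values for examples in every weight $\ge2$.
\end{ex}

We do not prove Conjecture \ref{conj:K} unconditionally in full. Theorem \ref{thm:C} does not exclude a countable set of counterexamples. For instance, for a geometric non-CM Hodge structure of rank two and type $(w,0),(0,w)$ with $w\ge3$, the conjecture asserts the transcendence of a ratio of two periods, and our unconditional result says nothing about this.

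\subsection{Idea of proof}

The argument of \cite{Kreutz} compares transcendence degrees. Ours compares tangent spaces, in three steps.
\begin{enumerate}[(i)]
\item A derivation of the field $\C$ acts on the complex cohomology of a motive $M$ in two ways: through the Betti $\Q$-structure, and through the Gauss--Manin connection. The difference is a linear map $\delta_M\colon\Der(\C)\to\Lie\GA(M)_\C$ to the Lie algebra of the motivic Galois group.
\item The image of $\delta_M$ contains the Lie algebra of a normal subgroup whose quotient is the group of one of countably many \emph{isolated} motives (Theorem \ref{thm:structure}). Applied to isolated motives, the period conjecture shows that $\delta_M$ is always surjective.
\item The derivations which $\delta_M$ sends into the Mumford--Tate algebra define a deformation along which all Hodge tensors persist, whether or not they are motivated. Its period map is transverse to the $\Qb$-Zariski closure of the Hodge filtration (Proposition \ref{prop:deform}). By the theorem of Cattani, Deligne and Kaplan, it lies in an algebraic family with the same generic Mumford--Tate group.
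\end{enumerate}
For optimality, we intersect a period image with a $\Qb$-subvariety of complementary dimension. The difficulty is to show that the intersection point is Hodge generic, and this again follows from (iii).

\subsection{Analogy with Schanuel's conjecture}

Kirby \cite{Kirby} used derivations and Ax's theorem to show that Schanuel's conjecture has at most countably many essential counterexamples. Step (ii) is modeled on this. Ax's theorem is replaced by Lemma \ref{lem:AS}, an infinitesimal form of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, which we prove by their method. See also the functional period conjecture proved by Bakker and Tsimerman \cite{BT}.

The use of the period conjecture to bound the transcendence degree of a Hodge filtration goes back to Andr\'e \cite[23.4.4]{AndreBook}, and the descent in Lemma \ref{lem:step} adapts \cite[Proposition 3.1]{Kreutz}. Proposition \ref{prop:m} is auxiliary and is not used for Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. Earlier bounds on the dimension of period images are the local ones of \cite{CKT} and the global ones of Khelifa \cite{Khelifa}. The latter rest on the idea of deducing generic transversality from Ax--Schanuel \cite{ES,KU}, which we also use.

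\section{Hodge structures and Andr\'e motives}

\subsection{Invariants of Hodge structures}

A \emph{Hodge structure} is a finite direct sum of polarizable pure $\Q$-Hodge structures. A \emph{tensor} of $H$ is an element of a finite direct sum of spaces $H^{\otimes a}\otimes(H^\vee)^{\otimes b}$. It is a \emph{Hodge tensor} if it has type $(0,0)$. A reductive subgroup of $\GL(H)$ is the pointwise stabilizer of its invariant tensors, and the invariants of the Mumford--Tate group $G_H$ are the Hodge tensors \cite[\S3]{DeligneAH}. So $G_H$ is the stabilizer of a single Hodge tensor.

Let $\Fl(H)$ be the $\Q$-variety of filtrations with the same dimensions as the Hodge filtration $F_H$. The orbit $\cF_H=G_H(\C)\cdot F_H$ is a closed subvariety defined over $\Qb$, with tangent space $\fg_{H,\C}/F^0\fg_H$ at $F_H$. The \emph{Mumford--Tate domain} is the open subset $G_H(\R)\cdot F_H$. A point of it is \emph{Hodge generic} if its Mumford--Tate group is $G_H$. Let $Z_H\subseteq\cF_H$ be the $\Qb$-Zariski closure of $F_H$. Being generic over $\Qb$, the point $F_H$ is smooth on $Z_H$, so
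\[
\trdeg H=\dim T_{F_H}Z_H .
\]
If $H$ lies in the Tannakian category $\langle V\rangle^\otimes$ generated by a Hodge structure $V$, there are a surjection $G_V\to G_H$ and an equivariant morphism $q\colon\cF_V\to\cF_H$ over $\Qb$ with $q(F_V)=F_H$. We omit the index $H$ when no confusion can arise.

Variations of Hodge structure are assumed to be polarizable and to admit a lattice. Their base is a smooth connected quasi-projective complex variety. A fiber is \emph{Hodge generic} if all its Hodge tensors remain Hodge in nearby fibers. Such fibers lie over a dense set of points. The \emph{period dimension} of a variation is the maximal rank of the differential of its local period maps.

\begin{defn}\label{def:mod}
A variation on $T$ is \emph{geometric} if it lies in the Tannakian category of variations generated by $\bigoplus_nR^nf_*\Q$, for some smooth projective morphism $f$ with target $T$. For geometric $H$, we define $\md H$ as the largest period dimension of a geometric variation having $H$ as a Hodge generic fiber.
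\end{defn}

We use the following standard facts.
\begin{enumerate}
\item[(H1)] The identity component $N$ of the Zariski closure of the monodromy group of a variation is semisimple. At a Hodge generic point it is a normal subgroup of the Mumford--Tate group. If $N$ is trivial, the local period maps are constant \cite{DeligneII,Schmid,AndreFixed}. We call $N$ the \emph{connected monodromy group}.
\item[(H2)] The flat bundle of a variation has an algebraic structure for which the connection, the Hodge filtration and all global flat tensors are algebraic \cite{DeligneED,Schmid}.
\item[(H3)] For a polarized variation of weight $0$ on $S$, the pairs $(x,u)$, where $u$ is an integral Hodge class at $x$ of norm at most a given constant, form an algebraic variety finite over $S$ \cite[Theorem 1.1]{CDK}.
\item[(H4)] Let $\varphi$ be a holomorphic map from an irreducible reduced analytic space $A$ to a manifold, and let $B\to A$ be a holomorphic map from a manifold. Then the rank of the composite at any point is at most the generic rank of $\varphi$.
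\end{enumerate}
For (H4), note that if the composite has rank $r$ somewhere, then $r$ local coordinates map its image onto a set with interior in $\C^r$. Now apply Sard's theorem on a resolution of $A$.

\subsection{Andr\'e motives}

An Andr\'e motive over a field $K\subseteq\C$ can be presented as $M=(X,e,n)$, with $X$ smooth, projective and equidimensional, $e$ a motivated projector and $n\in\Z$ \cite{AndreIHES}. We write $\fh(X)=(X,\mathrm{id},0)$. These motives form a semisimple Tannakian category, with realizations $\omega_\B,\omega_\Hdg,\omega_\dR$ and a comparison isomorphism
\[
c_M\colon\omega_\dR(M)\otimes_K\C\longrightarrow\omega_\B(M)\otimes_\Q\C .
\]
The \emph{periods} of $M$ are the entries of a matrix of $c_M$ in a $K$-basis and a $\Q$-basis. The motivic Galois group $\GA(M)$ is the Tannaka group of $\langle M\rangle^\otimes$ at $\omega_\B$. It contains $\GA(M_\C)$, which contains the Mumford--Tate group of $\omega_\Hdg(M)$.

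\begin{conj}[{Andr\'e's generalized period conjecture \cite[23.4.1]{AndreBook}}]\label{conj:GPC}
For every Andr\'e motive $M$ over a field $K\subset\C$ of finite transcendence degree,
\[
\trdeg_\Q K(\text{periods of }M)\ \ge\ \dim\GA(M).
\]
\end{conj}

We need two properties of motivated cycles.
\begin{enumerate}
\item[(M1)] They are unchanged by extension of algebraically closed base fields, and they are absolute Hodge \cite[\S2.5]{AndreIHES}. Hence their de Rham classes are horizontal for the Gauss--Manin connection \cite[Proposition 2.5]{DeligneAH}.
\item[(M2)] In a smooth projective family over a connected complex variety, a global section of $R^{2p}f_*\Q(p)$ which is motivated at one point is motivated at every point \cite[Th\'eor\`eme 0.5]{AndreIHES}.
\end{enumerate}
The next lemma is a form of Andr\'e's theorem of the fixed part \cite[\S5]{AndreIHES}.

\begin{lem}\label{lem:fixed}
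Let $\cX\to W$ be a smooth projective family over a smooth connected quasi-projective complex variety. Let $M_x=(\cX_x,e_x,n)$ be motives, with $e$ a global flat section. Fix $s\in W$, and let $N\subseteq\GL(\omega_\B(M_s))$ be the connected monodromy group. Then $\GA(M_s)$ normalizes $N$. If $N$ is trivial, all $M_x$ are isomorphic.
\end{lem}

\begin{proof}
After a finite \'etale cover, the monodromy group is Zariski dense in $N$. Each tensor space of $\omega_\B(M_s)$ is cut out, by a flat motivated projector, from a Tate twist of the cohomology of a power $\cX_s^k$. The monodromy invariants in this cohomology are the image of the cohomology of a smooth projective compactification of the $k$-th fiber power of $\cX$ \cite[4.1.1]{DeligneII}. So the $N$-invariants in every tensor space form a submotive, and are stable under $\GA(M_s)$. As $N$ is the pointwise stabilizer of these subspaces, it is normalized by $\GA(M_s)$.

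If $N$ is trivial, then $e_s$ followed by parallel transport is a global flat family of correspondences from $\cX_s$ to $\cX_x$. It is motivated at $s$, hence everywhere by (M2). It induces an isomorphism $M_s\cong M_x$.
\end{proof}

\section{Transcendence and derivations}

\subsection{An infinitesimal Ax--Schanuel lemma}

\begin{lem}[{cf.\ \cite[Theorem A]{BCFN}}]\label{lem:AS}
Let $S$ be a smooth complex variety, $E$ a finite dimensional complex vector space, and $\nabla=d-\theta$ a flat algebraic connection on $E\otimes\mathcal O_S$. Assume that $\theta_x\colon T_xS\to\End E$ has constant rank. Then every $s\in S$ lies on a smooth connected quasi-projective locally closed subvariety $W$ such that
\[
\ker\theta_s\subseteq T_sW\qquad\text{and}\qquad[\fn,\fn]\subseteq\im\theta_s ,
\]
where $\fn$ is the Lie algebra of the Zariski closure of the monodromy group of $\nabla|_W$ at $s$.
\end{lem}

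\begin{proof}
We may assume that $S$ is affine. On a ball around $s$, let $g$ be the $\GL(E)$-valued solution of $dg=\theta g$ with $g(s)=1$. It has constant rank, so its fibers are manifolds with tangent bundle $\ker\theta$. Let $L$ be the component of $g^{-1}(1)$ through $s$. Its Zariski closure $\overline W$ is irreducible. Let $W$ be the smooth locus of $\overline W$.

Algebraic sections of $\ker\theta$ are vector fields tangent to $L$. They therefore preserve the ideal of $\overline W$, and their local flows preserve $W$. Any two points of $L$ are joined by a chain of such flows, and $L$ meets $W$. Hence $L\subseteq W$, and $\ker\theta_x\subseteq T_xW$ for all $x\in W$.

Thus $\theta|_W$ has constant rank, and $x\mapsto\theta(T_xW)$ is a morphism from $W$ to a Grassmannian. Near $s$, the map $g|_W$ is a submersion onto a submanifold $\Sigma\subseteq\GL(E)$, and
\[
\theta(T_xW)=(T_{g(x)}\Sigma)\,g(x)^{-1}.
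\]
The right side is constant on a neighborhood of $s$ in $L$, which is Zariski dense in $W$. So $\theta(T_xW)$ is a subspace $\fl\subseteq\im\theta_s$ independent of $x\in W$.

For $\xi,\eta\in T_xW$, flatness gives $[\theta(\xi),\theta(\eta)]=d\theta(\xi,\eta)\in\fl$. So $\fl$ is a Lie algebra. Let $\fl'$ be its algebraic hull. Since $\theta|_W$ takes values in $\fl'$, the monodromy lies in the connected algebraic group with Lie algebra $\fl'$. Hence $\fn\subseteq\fl'$. Finally $[\fl',\fl']=[\fl,\fl]\subseteq\fl$ by Chevalley's theorem \cite[Corollary 7.9]{Borel}.
\end{proof}

\subsection{Derivations acting on motives}

In this subsection motives are over $\C$. Let $\Der(\C)$ be the complex vector space of all derivations of the field $\C$. For $\partial\in\Der(\C)$, the Gauss--Manin connection gives an operator $\nabla_\partial$ on the de Rham cohomology of each smooth projective variety, with $\nabla_\partial(av)=\partial(a)v+a\nabla_\partial v$. By (M1) it acts on $\omega_\dR(M)$, functorially in $M$. Put
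\[
\delta_M(\partial)=1\otimes\partial-c_M\nabla_\partial c_M^{-1}.
\]
This is a $\C$-linear endomorphism of $\omega_\B(M)\otimes\C$. It is functorial in $M$ and obeys the Leibniz rule on tensor products. We therefore get a $\C$-linear map
\[
\delta_M\colon\Der(\C)\longrightarrow\Lie\GA(M)_\C .
\]
For $M'\in\langle M\rangle^\otimes$, the map $\delta_{M'}$ is the composite of $\delta_M$ with the projection to $\Lie\GA(M')_\C$.

We now realize $\delta_M$ as a connection form. Let $M=(X,e,n)$ and $V=\omega_\B(M)$. By (M1) there is a finitely generated smooth $\Qb$-subalgebra $R_0\subset\C$ over which $X$ has a smooth projective model $\cX$, and over which $e$ gives a horizontal projector of $\HH^*_\dR(\cX/R_0)$ with free image $\cV$, filtered by subbundles. We can take $R_0$ inside the algebraic closure of any field of definition of $X$. We can also take it to contain any given finitely generated subring over which $X$ has a model, and use that model.

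Let $P$ be the matrix of $c_M$ in an $R_0$-basis of $\cV$ and a $\Q$-basis of $V$. Over $R=R_0[P,P^{-1}]\subset\C$, the map $c_M$ identifies $\cV\otimes R$ with $V\otimes R$. In this trivialization
\begin{equation}\label{eq:theta}
\nabla=d-\theta,\qquad\theta=dP\,P^{-1}-P\,\Gamma\,P^{-1}\in\End(V)\otimes\Omega^1_{R/\Qb},
\end{equation}
where $\Gamma$ is the connection matrix over $R_0$. After inverting one element of $R$, the variety $S=\Spec R$ is smooth over $\Qb$ and $\theta$ has constant rank. Let $s\in S(\C)$ be the point given by the inclusion $R\subset\C$.

\begin{defn}
We call $(S,s,\cX)$ a \emph{period chart} of $M$. We say that $M$ is \emph{isolated} if, for some presentation of $M$, there is a period chart with $\theta_s$ injective.
\end{defn}

The tangent space $T_sS_\C$ consists of the derivations $R\to\C$. Each of them extends to $\C$, and $\delta_M(\partial)=\theta_s(\partial|_R)$. Hence
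\begin{equation}\label{eq:image}
\im\theta_s=\im\delta_M .
\end{equation}
The projector $e$ is flat on $S_\C$ and rational at $s$. So by (M2) we have motives $M_x=(\cX_x,e_x,n)$ for all $x\in S(\C)$. The trivialization agrees with the comparison isomorphism at $s$, though in general not at other points.

\begin{lem}\label{lem:countable}
There are only countably many isolated motives up to isomorphism.
\end{lem}

\begin{proof}
Consider the data over $\Qb$ consisting of $S$, $\cX$, the de Rham projector $e$, the integer $n$, and the basis of $\cV\otimes R$ corresponding to a basis of $V$. There are countably many such data up to isomorphism. Fix one with $\theta$ injective. The motive $M$ is then determined by $s$, which is a point at which all basis vectors lie in $\HH^*_\B(\cX_s,\Q(n))$.

On a ball in $S(\C)$, send $x$ to the matrix of coordinates of the basis vectors in a flat rational frame. This map is an immersion, because $\theta$ is injective. So only countably many points are sent to rational matrices, and countably many balls cover $S(\C)$.
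\end{proof}

\begin{lem}\label{lem:step}
If $M$ is not isolated, then $\GA(M)$ has a nontrivial connected normal $\Q$-subgroup $N$ with $\Lie N_\C\subseteq\im\delta_M$.
\end{lem}

\begin{proof}
Choose a presentation $(X,e,n)$ of $M$ such that $X$ is defined over a field of the least possible transcendence degree $r$. Choose $R_0$ of transcendence degree $r$, and form a period chart. Let $W\subseteq S_\C$ be the subvariety through $s$ given by Lemma \ref{lem:AS}, and let $N\subseteq\GL(V)$ be the connected monodromy group on $W$. It is a semisimple $\Q$-group by (H1). So Lemma \ref{lem:AS} and \eqref{eq:image} give
\[
\Lie N_\C\subseteq\im\delta_M\subseteq\Lie\GA(M)_\C .
\]
Thus $N\subseteq\GA(M)$, and $N$ is normal by Lemma \ref{lem:fixed}. It remains to show that $N$ is nontrivial.

As $M$ is not isolated, there is a nonzero $\xi\in\ker\theta_s\subseteq T_sW$. If the derivation $\xi$ killed $R_0$, it would kill $P$ by \eqref{eq:theta}, and hence all of $R$. So $\xi(y)\ne0$ for some $y\in R_0$. Then $y$ is not constant on $W$, and it takes a value $a\in\Qb$ at some point $x\in W(\C)$. The homomorphism $x\colon R_0\to\C$ kills the nonzero element $y-a$, so its image has transcendence degree less than $r$. The variety $\cX_x$ is defined over this image. If $N$ were trivial, Lemma \ref{lem:fixed} would give $M\cong M_x$, contradicting the choice of $r$.
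\end{proof}

\begin{thm}\label{thm:structure}
Let $M$ be an Andr\'e motive over $\C$. There are a connected normal $\Q$-subgroup $N\subseteq\GA(M)$ and an isolated motive $M_0\in\langle M\rangle^\otimes$ such that
\[
\Lie N_\C\subseteq\im\delta_M\qquad\text{and}\qquad\GA(M_0)=\GA(M)/N .
\]
\end{thm}

\begin{proof}
Among the connected normal $\Q$-subgroups with the first property, choose $N$ of maximal dimension. Let $M_0$ correspond to a faithful representation of $\GA(M)/N$. If $M_0$ were not isolated, Lemma \ref{lem:step} would give a nontrivial connected normal subgroup $N'\subseteq\GA(M_0)$ with $\Lie N'_\C\subseteq\im\delta_{M_0}=\im\delta_M/\Lie N_\C$. The identity component of the preimage of $N'$ would then contradict the maximality of $N$.
\end{proof}

\subsection{Derivations and Andr\'e's generalized period conjecture}

\begin{cor}\label{cor:surjective}
Assume Conjecture \ref{conj:GPC}. Then $\delta_M$ is surjective for every Andr\'e motive $M$ over $\C$.
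\end{cor}

\begin{proof}
By Theorem \ref{thm:structure} we may assume that $M$ is isolated. Take a period chart $S=\Spec R$ with $\theta_s$ injective, and let $K$ be the algebraic closure in $\C$ of the fraction field of $R$. By (M1), $M$ has the model $(\cX_K,e,n)$ over $K$, and the periods of this model lie in $K$. So Conjecture \ref{conj:GPC} and \eqref{eq:image} give
\[
\dim\GA(M)\le\trdeg_\Q K=\dim S=\dim\im\delta_M .\qedhere
\]
\end{proof}

This is our only use of Conjecture \ref{conj:GPC}. It is thus needed only for models of the countably many isolated motives.

\section{Hodge structures coming from geometry}

\subsection{The lower bound}\label{sec:lower}

Let $X$ be a smooth projective complex variety, $V=\HH^*_\B(X,\Q)$, and $H\in\langle V\rangle^\otimes$. Multiplying its components by projective spaces, we may assume that $X$ is equidimensional. We consider the following condition.
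\begin{enumerate}
\item[$(*)$] There is a $\Q$-Lie subalgebra $\fk\subseteq\fg_V$ which surjects onto $\fg_H^\ad$ and satisfies $\fk_\C\subseteq\im\delta_{\fh(X)}$.
\end{enumerate}

\begin{prop}\label{prop:deform}
Assume $(*)$, and let $(S,s,\cX)$ be any period chart of $\fh(X)$. There is a germ of complex submanifold $B\subseteq S(\C)$ at $s$ along which all Hodge tensors of $V$ remain Hodge, and whose period map $\varphi\colon B\to\cF_H$ satisfies
\[
d\varphi(T_sB)+T_{F_H}Z_H=T_{F_H}\cF_H .
\]
In particular, $d\varphi_s$ has rank at least $\dim\cF_H-\trdeg H$.
\end{prop}

\begin{proof}
The cokernel of $\theta\colon T_S\to\End(V)\otimes\mathcal O_S$ is locally free. By $(*)$ and \eqref{eq:image}, the sections of this cokernel given by elements of $\fk$ vanish at $s$. They are defined over $\Qb$ and $s$ is generic over $\Qb$. Hence $\fk_\C\subseteq\im\theta_x$ for all $x\in S(\C)$.

Let $g$ be the local solution of $dg=\theta g$ with $g(s)=1$. Near $s$ it is a submersion onto a submanifold $\Sigma\subseteq\GL(V_\C)$, and $T_{g(x)}\Sigma=(\im\theta_x)g(x)$. So the right invariant vector fields attached to $\fk_\C$ are tangent to $\Sigma$. Therefore $\Sigma$ contains the image under $\exp$ of a small ball in $\fk_\C$. Let $B$ be the preimage of this submanifold under $g$. Then $B$ is smooth, and
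\[
g(B)\subseteq G_V(\C),\qquad\theta(T_sB)=\fk_\C .
\]

The Hodge filtration of the trivialized bundle $V\otimes\mathcal O_S$ defines a morphism $\psi\colon S\to\Fl(V)$ over $\Qb$ with $\psi(s)=F_V$. As $s$ is generic, $\psi$ takes values in $\cF_V$, and $q\circ\psi$ takes values in $Z_H$. Parallel transport from $s$ to $x$ is given by $g(x)$, so the local period map of $V$ is
\[
x\longmapsto g(x)^{-1}\psi(x).
\]
On $B$ it takes values in $\cF_V=G_V(\C)\cdot F_V$. A Hodge tensor of $V$ is fixed by $G_V$, so it lies in $F^0$ for every filtration in this orbit. Being rational of weight zero, it remains Hodge along $B$.

The induced period map of $H$ is $\varphi(x)=g(x)^{-1}\cdot q(\psi(x))$. For $\xi\in T_sB$ we get
\[
d\varphi(\xi)=d(q\circ\psi)(\xi)-\theta(\xi)\cdot F_H .
\]
The first term lies in $T_{F_H}Z_H$. The second runs through all of $T_{F_H}\cF_H$, since $\fk$ surjects onto $\fg_H^\ad$.
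\end{proof}

\begin{prop}\label{prop:bound}
Condition $(*)$ implies $\trdeg H\ge\dim\cF_H-\md H$.
\end{prop}

\begin{proof}
Choose a period chart, a germ $B$ as in Proposition \ref{prop:deform}, and an integral Hodge tensor $u$ of $V$ with stabilizer $G_V$. Parallel transport of $u$ lifts $B$ to the locus of Hodge classes over $S_\C$. By (H3), this lift lies in an irreducible algebraic component $T_1$ of that locus. Let $T\to T_1$ be a projective resolution of singularities, and let $t\in T$ lie over $(s,u)$.

Pull $\cX$ back to $T$. The tensor $u$ extends to a global flat section which is Hodge everywhere on $T$. So the monodromy at $t$ and the Mumford--Tate groups near $t$ are contained in $G_V$. Now $H$ is a subquotient of a tensor construction on $V$ by $G_V$-stable subspaces. It therefore extends to a geometric variation on $T$, of which it is a Hodge generic fiber. Apply (H4) to a local branch of $T_1$ containing the lift of $B$. It shows that this variation has period dimension at least $\dim\cF_H-\trdeg H$.
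\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $G_V\subseteq\GA(\fh(X))$. So by Corollary \ref{cor:surjective}, condition $(*)$ holds with $\fk=\fg_V$, and Proposition \ref{prop:bound} gives \eqref{eq:main}. Near a Hodge generic fiber $H$, a period map takes values in the Mumford--Tate domain of $H$ and is horizontal. Hence $\md H\le\dim F^{-1}\fg/F^0\fg=\dim\cF-\hcodim H$.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

We first construct Hodge structures of small transcendence degree. The bound must hold relative to their own flag variety, which we do not yet control.

\begin{lem}\label{lem:regular}
Let $\pi\colon O\to\mathbb A^r$ be a morphism over $\Q$, where $O\subseteq\Fl(H)$ is Zariski open. There is a set of points $a\in\Qb^r$, dense in $\C^r$ for the usual topology, with the following property. Every Hodge structure $H'$ on the vector space $H$ with $F_{H'}\in\pi^{-1}(a)$ satisfies $\trdeg H'\le\dim\cF_{H'}-r$.
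\end{lem}

\begin{proof}
For a subspace $\fl\subseteq\End H_\C$, let $C(\fl)\subseteq\C^r$ be the set of values $\pi(F)$ at the points $F\in O(\C)$ such that
\begin{enumerate}[(a)]
\item some element of $\fl$ preserves $F$ and acts on each $F^p/F^{p+1}$ as multiplication by $p$;
\item $d\pi_F(\fl\cdot F)\neq\C^r$.
\end{enumerate}
Parametrize $\fl$ by spanning tuples of $(\dim H)^2$ matrices. By Chevalley's constructibility theorem, the condition $a\in C(\fl)$ is a Boolean combination of finitely many polynomial equations over $\Q$ in $a$ and these parameters. Let $b$ bound their degrees. Suppose that the parameters are rational and that $C(\fl)$ is not Zariski dense. Then each point of $C(\fl)$ is a zero of a nonzero polynomial over $\Q$ of degree at most $b$. Otherwise it would satisfy the same equations among these as a generic point, and $C(\fl)$ would be dense.

Now let $\fl=\fg_{H',\C}$. An element as in (a) is semisimple, has prescribed eigenvalues, and determines $F$. Such elements form finitely many conjugacy classes in $\fl$. So the filtrations satisfying (a) form finitely many $G_{H'}(\C)$-orbits, and $\cF_{H'}$ is one of them. The set $C(\fl)$ consists of the critical values of $\pi$ on these orbits, and is not Zariski dense.

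Choose distinct odd primes $\ell_1,\dots,\ell_r>b$, and take $a_j\in2^{1/\ell_j}+\Q(i)$. These points $a$ are dense. Since $[\Q(i,a):\Q(i)]=\ell_1\cdots\ell_r$, no nonzero rational polynomial of degree at most $b$ vanishes at $a$. So $a$ is a regular value of $\pi$ on every $\cF_{H'}\cap O$. If $\pi(F_{H'})=a$, then $F_{H'}$ lies on the $\Qb$-variety $\cF_{H'}\cap\pi^{-1}(a)$, which has dimension $\dim\cF_{H'}-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $G$ be the group of $\cD$, and put $d=\md\cD$. Theorem \ref{thm:A} shows that the left side is contained in the right side. We prove the other inclusion.

\emph{Step 1: a Hodge locus in a family over $\Qb$.}
Choose a geometric variation of period dimension $d$ with a Hodge generic fiber $H$ in $\cD^{\mathrm{geo}}$. Let it come from a smooth projective family over $T$. After shrinking $T$, this family is pulled back from a smooth projective family $\mathcal Y\to S_0$ defined over $\Qb$, with $S_0$ smooth and affine. Moving the base point slightly replaces $H$ by another point of $\cD^{\mathrm{geo}}$. So we may assume that the base point lies in the smaller $T$, and that the total cohomology $V$ of its fiber is Hodge generic over $T$.

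Let $u$ be a Hodge tensor of $V$ with stabilizer $G_V$. In a small ball of $S_0(\C)$ around the image of the base point, let $A$ be the analytic set where $u$ remains Hodge. For $t\in A$, the Hodge structure $\HH^*_\B(\mathcal Y_t,\Q)$ has Mumford--Tate group contained in $G_V$. Through $G_V\to G$ it defines a geometric Hodge structure $H_t$ on the vector space $H$. We obtain a holomorphic period map $\varphi\colon A\to\cF$.

Let $A_1$ be an irreducible component of $A$ containing the image of the germ of $T$. As $A_1$ is connected, $\varphi(A_1)\subseteq\cD$. By (H4), $\varphi$ has generic rank $r\ge d$ on $A_1$. Since $A_1$ contains the image of the base point, $H_t$ has Mumford--Tate group $G$ for all $t$ outside countably many proper analytic subsets of $A_1$. Choose a connected manifold $A^\circ\subseteq A_1$, open in $A$, which $\varphi$ maps submersively onto a submanifold $Y\subseteq\cD$ of dimension $r$. Then every point of $Y$ is geometric, and Hodge generic points are dense in $Y$.

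\emph{Step 2: the smallest value.}
After shrinking $A^\circ$, some $r$ coordinates $\pi=(\pi_1,\dots,\pi_r)$ of an affine chart of $\Fl(H)$ over $\Q$ map $Y$ biholomorphically onto a polydisc. By Lemma \ref{lem:regular}, there is $t\in A^\circ$ with $a=\pi(\varphi(t))\in\Qb^r$ and
\begin{equation}\label{eq:small}
\trdeg H_t\le\dim\cF_{H_t}-r .
\end{equation}
We claim that $G_{H_t}=G$. Choose a period chart $(S,s,\cX)$ of $\fh(\mathcal Y_t)$ such that $\cX$ is the pullback of $\mathcal Y$ under a morphism $S\to S_0$ sending $s$ to $t$. By Corollary \ref{cor:surjective}, we can apply Proposition \ref{prop:deform} to $H_t$, and we get a germ $B$. The tensor $u$ is Hodge at $t$, so it remains Hodge along $B$. Hence $B$ maps into $A$, and therefore into the open subset $A^\circ$. The period map of $H_t$ on $B$ is the composite $B\to A^\circ\to Y$. By \eqref{eq:small} it has rank at least $r$ at $s$. Its image thus contains a nonempty open subset of $Y$, and so a point with Mumford--Tate group $G$. But all Mumford--Tate groups along $B$ are contained in $G_{H_t}$. This proves the claim.

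So $\varphi(t)\in\cD^{\mathrm{geo}}$, and Theorem \ref{thm:A} and \eqref{eq:small} give
\[
\dim\cF-d\le\trdeg H_t\le\dim\cF-r .
\]
Hence $r=d$ and $\trdeg H_t=\dim\cF-d$.

\emph{Step 3: the other values.}
For $0\le j\le d$, let $Y_j\subseteq Y$ be the connected submanifold given by $\pi_i=a_i$ for all $i>j$. Its $\Qb$-Zariski closure $Z_j\subseteq\cF$ is irreducible. For $j\ge1$, the function $\pi_j-a_j$ vanishes on $Z_{j-1}$ and not on $Z_j$. So $Z_0\subsetneq\dots\subsetneq Z_d\subseteq\cF$. As $\dim Z_0=\dim\cF-d$, this forces $\dim Z_j=\dim\cF-d+j$. A very general point of $Y_j$ has $\Qb$-Zariski closure $Z_j$. It is also Hodge generic, because $Y_j$ contains the Hodge generic point $\varphi(t)$. It is therefore a point of $\cD^{\mathrm{geo}}$ of transcendence degree $\dim\cF-d+j$.
\end{proof}

\begin{rmk}\label{rmk:fibers}
If $\md\cD$ is attained by a family defined over $\Qb$, we can take $T=S_{0,\C}$ in Step 1. All the values in Theorem \ref{thm:B} then occur among the fibers of that family.
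\end{rmk}

\subsection{Distribution of possible exceptions}\label{sec:exceptions}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\mathcal E$ be the set of isomorphism classes of objects of the categories $\langle\omega_\Hdg(M_0)\rangle^\otimes$, where $M_0$ runs through the isolated motives. It is countable by Lemma \ref{lem:countable}.

Let $H\in\langle V\rangle^\otimes$ with $V=\HH^*_\B(X,\Q)$, and assume that no $\Q$-simple factor of $\fg_H^\ad$ lies in $\mathcal E$. Apply Theorem \ref{thm:structure} to $\fh(X)$ to get $N$ and $M_0$. The subgroup $N\cap G_V$ is normal in $G_V$, and the quotient is the Mumford--Tate group of $\omega_\Hdg(M_0)$. The image of $N\cap G_V$ in $G_H^\ad$ is normal, so it is a product of $\Q$-simple factors. If a factor were missing, $N\cap G_V$ would act trivially on its Lie algebra. That Lie algebra would then belong to $\langle\omega_\Hdg(M_0)\rangle^\otimes$, contrary to our assumption. So $(*)$ holds with $\fk=\Lie(N\cap G_V)$, and Proposition \ref{prop:bound} gives \eqref{eq:main}.

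For the last assertion, we count the Hodge structures $H$ with $\fg^\ad\in\mathcal E$. There are countably many choices for $n=\dim H$ and the $\Q$-group $G\subseteq\GL_n$. For each, only countably many Hodge structures on the $\Q$-vector space $\fg^\ad$ lie in $\mathcal E$. Each of these determines the homomorphism from the Deligne torus $\mathbb S$ to $G^\ad_\R$. There are also only countably many homomorphisms from $\mathbb S$ to the torus $(G/G^{\mathrm{der}})_\R$. These two homomorphisms determine $\mathbb S\to G_\R$, because $\mathbb S$ is connected and $G\to G^\ad\times G/G^{\mathrm{der}}$ has finite kernel.
\end{proof}

\subsection{A Hodge theoretic condition}

For a $\Q$-simple factor $\fs$ of $\fg^\ad$, write $\fs^k=\fs^{k,-k}$ and $\fs^{\le-2}=\bigoplus_{k\le-2}\fs^k$.

\begin{defn}\label{def:m}
If $\fs^{\le-2}=0$, put $m(\fs)=\dim\fs^{-1}$. Otherwise, let $m(\fs)$ be the least codimension of a subspace $E\subseteq\fs^{-1}$ such that the Lie algebra generated by $E$ does not contain $\fs^{\le-2}$. Put $m(H)=\sum_\fs m(\fs)$, the sum over all $\Q$-simple factors.
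\end{defn}

Clearly $m(H)\le\dim\cF-\hcodim H$. The inequality is strict if some factor has $\fs^{-1}\ne0$ and $\fs^{\le-2}\neq0$, since $E$ may be any line.

\begin{prop}\label{prop:m}
Every geometric Hodge structure satisfies $\md H\le m(H)$.
\end{prop}

\begin{proof}
Take a variation on $T$ with Hodge generic fiber $H$. After a finite \'etale cover, its monodromy lies in $G$. Each $\Q$-simple factor $\fs$ then defines a variation $\mathbb L$ with a flat Lie bracket, and the local period map of the given variation is the product of their period maps. So it suffices to show that the period dimension $d$ of $\mathbb L$ is at most $m(\fs)$. This is clear if $\fs^{\le-2}=0$. Otherwise, choose $E$ as in Definition \ref{def:m} of codimension $m(\fs)$, and suppose that $d>m(\fs)$. The graded Lie algebra $\fu$ generated by $E$ is the Lie algebra of a unipotent subgroup $U$ of the adjoint group of $\fs_\C$, and
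\begin{equation}\label{eq:proper}
\fu+F^{-1}\fs\ne\fs_\C .
\end{equation}

Let $S_1\to T$ be the bundle of isomorphisms of filtered Lie algebras $\fs_\C\to\mathbb L_{t,\C}$. It is algebraic by (H2) and analytically locally trivial, hence smooth. In the tautological trivialization over $S_1$, the connection is $d-\theta_1$. The form $\theta_1$ takes values in the derivations of $\fs_\C$, which we identify with $\fs_\C$. It maps vertical tangent vectors onto $F^0\fs$, and modulo $F^0\fs$ it is the differential of the period map, up to sign. By Griffiths transversality, over a dense Zariski open subset of $T$ we have $\im\theta_{1,x}=F^0\fs\oplus\mathfrak a_x$, with $\mathfrak a_x\subseteq\fs^{-1}$ of dimension $d$.

Pull $\mathbb L$ back to $S_1\times U$, and change the trivialization at $(x,\gamma)$ by $\gamma$. The connection form becomes
\[
\theta=\Ad(\gamma)(\gamma^{-1}d\gamma+\theta_1).
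\]
By \eqref{eq:proper}, it is nowhere surjective onto $\fs_\C$. Let $S\subseteq S_1\times U$ be a nonempty Zariski open subset on which $\theta$ has constant rank and $\dim\mathfrak a_x=d$. Choose $s=(x,\gamma)\in S$ over a Hodge generic point of $T$, and let $W\ni s$ be given by Lemma \ref{lem:AS}.

Since $d>m(\fs)$, there is $\xi\in T_xS_1$ with $0\neq\theta_1(\xi)\in E$. The vector $(\xi,-\gamma\theta_1(\xi))$ lies in $\ker\theta_s\subseteq T_sW$, and the differential of the period map does not kill it. By (H1), the connected monodromy group of $\mathbb L$ on $W$ is a nontrivial normal subgroup of the Mumford--Tate group at $s$. The latter is the $\Q$-simple adjoint group of $\fs$, so the two groups are equal. Lemma \ref{lem:AS} now gives $\fs_\C\subseteq\im\theta_s$, a contradiction.
\end{proof}

\subsection{Examples}\label{sec:examples}

We assume Conjecture \ref{conj:GPC} in this subsection.

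\subsubsection{Algebraic Hodge filtrations}
Let $H$ be geometric with $\trdeg H=0$. Theorem \ref{thm:A} gives $\md H=\dim\cF$. So $\hcodim H=0$, which is \cite[Corollary 3.5]{Kreutz} without the hypothesis on Hodge cycles. Moreover, a nonempty open subset of the Mumford--Tate domain of $H$ comes from geometry. This is a restriction even for Hodge structures of Shimura type, about which Conjecture \ref{conj:K} says nothing.

\subsubsection{Period domains}
Let $H$ be effective and pure of weight $w\ge2$, with $h^{w,0}\neq0$. Assume that $G^{\mathrm{der}}$ is the full symplectic or special orthogonal group of a polarization. If $w$ is even, assume $\dim H\ge5$. If $w=2$, assume also $h^{2,0}\ge2$. Then $\fs=\fg^\ad$ is simple.

Take $0\ne v\in H^{w,0}$ and $E=\{y\in\fs^{-1}:yv=0\}$, a subspace of codimension at most $h^{w-1,1}$. The Lie algebra generated by $E$ kills $v$. On the other hand, $\fs_\C v$ is $H_\C$ for odd $w$ and $v^\perp$ for even $w$. Under our assumptions it meets $\bigoplus_{p\le w-2}H^{p,w-p}$ nontrivially, so $\fs^{\le-2}v\neq0$. Hence $m(H)\le h^{w-1,1}$. If $H$ is geometric, we get
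\begin{equation}\label{eq:perioddomain}
\md\cD\le h^{w-1,1}\qquad\text{and}\qquad\trdeg H\ge\dim\cF-h^{w-1,1}.
\end{equation}
In the next two examples, this value of $\md\cD$ is attained by a family over $\Qb$. By Remark \ref{rmk:fibers}, the bounds are then optimal even for realizations of Andr\'e motives.

\subsubsection{Calabi--Yau type Hodge structures}
Consider the primitive cohomology of smooth hypersurfaces of degree $w+2$ in $\mathbb P^{w+1}$, for $w\ge3$. The connected monodromy group is the full symplectic or special orthogonal group \cite{Beauville}, and the period dimension is $h^{w-1,1}$ by Griffiths' residue calculus \cite{Griffiths}. By Theorem \ref{thm:B} and \eqref{eq:perioddomain}, the transcendence degrees on $\cD^{\mathrm{geo}}$ are exactly
\[
\dim\cF-h^{w-1,1},\ \dots,\ \dim\cF .
\]

For Hodge numbers $(1,n,n,1)$ we have $\dim\cF=(n^2+5n+2)/2$ and $\hcodim H=n+1$, and \eqref{eq:perioddomain} reads $\trdeg H\ge(n+1)(n+2)/2$. Quintic threefolds have $n=101$, which gives the range $5253,\dots,5354$. For $n=1$, the rank four variation of the Dwork pencil of quintics has connected monodromy group $\mathrm{Sp}_4$ \cite{BH}. So the values are exactly $3$ and $4$. The value $2$, which \cite{Kreutz} allows, does not occur.

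\subsubsection{Elliptic surfaces}
Let $p\ge2$. The classes orthogonal to the section and the fiber in $\HH^2$ of a general Weierstrass elliptic surface over $\mathbb P^1$ of geometric genus $p$ have Hodge numbers $(p,10p+8,p)$. The family of these surfaces has the full special orthogonal group as connected monodromy group \cite[\S4]{dJF}, and it has period dimension $10p+8$ \cite{SB}. Here $\hcodim H=\binom p2$ and $\dim\cF=\binom p2+p(10p+8)$. So the least transcendence degree on $\cD^{\mathrm{geo}}$ is exactly
\[
\binom p2+(p-1)(10p+8).
\]
For $p=2$ this is $29$, where Conjecture \ref{conj:K} gives $1$.

\end{document}
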